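\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\gotha}{{\mathfrak a}}
\newcommand{\gothh}{{\mathfrak h}}
\newcommand{\gothS}{{\mathfrak S}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{The Lehn--Sorger resolution by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14B05; Secondary 14E15, 20F55}

\begin{abstract}
We give a short proof, without computer algebra, that the two blow-ups of
Lehn and Sorger yield a symplectic resolution for the binary tetrahedral
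group. It rests on the fact that this group and the symmetric group on three
letters have the same discriminant.
\end{abstract}

\maketitle

Let $G\subset\GL(V)$ be a finite irreducible complex reflection group. The
cotangent bundle $T^*V=V\oplus V^*$ carries an invariant symplectic form, which
passes to the smooth locus of $T^*V/G$. A resolution of this quotient is called
symplectic if the pull-back of the form extends to a regular and everywhere
nondegenerate $2$-form. Continuing work of Ginzburg and Kaledin \cite{GK},
Bellamy \cite{Bellamy} determined the groups for which such a resolution exists.
They are the symmetric groups $\gothS_n$ and the wreath products
$(\IZ/m)^n\rtimes\gothS_n$, where Hilbert schemes provide the resolutions, and a
single exceptional group, the binary tetrahedral group.

In the exceptional case Lehn and Sorger \cite{LS} constructed a resolution by
two blow-ups. Their proof is a machine calculation: it presents the quotient by
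8 generators and 9 relations, and the first blow-up by 6 more variables and 39
more relations. Donten-Bury and Grab \cite{DBG} later proposed generators for
the Cox ring of the resolution, and Grab \cite{Grab} obtained a second
construction, as a GIT quotient of the spectrum of a ring with 20 generators.
This too depends on computer calculations. We know of no earlier proof of the
theorem of Lehn and Sorger that does without them.

This note gives such a proof. It needs no list of generators or relations for
the quotient or for the ideal that is blown up, and it uses none of the results
just mentioned. The starting point is that the binary tetrahedral group and
$\gothS_3$ both have the cusp $a^3=b^2$ as their discriminant, an instance of a
general theorem of Orlik and Solomon \cite{OS} on Shephard groups. Comparing
orders of vanishing along the cusp identifies two charts of the first blow-up.
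Two further charts are read off from the cubic form $p^3-3apq^2+2bq^3$, and the
four charts cover. The two singular local models that occur are those which Lehn
and Sorger found by machine.

\section{The binary tetrahedral group}

Let $T\subset\SL_2(\IC)$ be the binary tetrahedral group. Twisting its standard
representation by the two nontrivial characters gives two mutually dual
representations $S_1$ and $S_2$. Let $V$ be either of them. We need the
following classical facts \cite{Klein, ST}. The group $T$ acts on $V$ as a
reflection group. It acts freely outside the union $C$ of four lines, the
mirrors, which are the fixed lines of the reflections, and all reflections have
order $3$. The invariant ring is a polynomial ring $\IC[a,b]$ with generators of
degrees $4$ and $6$, and a suitable quartic equation $\delta$ of $C$ satisfies
\begin{equation}\label{eq:klein}
\delta^3=a^3-b^2.
\end{equation}
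In coordinates, $a$ and $\delta$ are $u^4\pm2\sqrt{-3}\,u^2v^2+v^4$, and $b$ is a
multiple of $uv(u^4-v^4)$.

Put $Z=(S_1\oplus S_2)/T=(V\oplus V^*)/T$, and let $W\subset Z$ be the image of
$C\times V^*$, with its reduced structure. We write $\alpha:Z'\to Z$ for the
blow-up along $W$, and $\beta:Z''\to Z'$ for the blow-up along the reduced
singular locus of $Z'$. The two choices of $V$ give the two morphisms of
\cite[Theorem~2]{LS}.

\begin{theorem}\label{thm:main} {\em (Lehn, Sorger)} ---
For $V=S_1$ and for $V=S_2$, the morphism $\alpha\beta:Z''\to Z$ is a symplectic
resolution.
\end{theorem}

The proof occupies the next two sections. We shall use two standard facts. The
first is that a symplectic form given outside a subset of codimension $\geq2$ in
a smooth variety extends to a symplectic form: it extends as a $2$-form, and its
degeneracy locus is empty or a divisor. The second is the following.

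\begin{lemma}\label{lem:iso}---
Let $\varphi:U\to X$ be a morphism of irreducible affine varieties which is an
isomorphism over the complement of a closed subset $D\neq X$. If $X$ is normal,
and if $\varphi(U)$ contains a dense subset of every prime divisor of $X$ that
lies in $D$, then $\varphi$ is an isomorphism.
\end{lemma}

\begin{proof}
The image is constructible, so every point $x\in X$ of codimension one has a
preimage $x'$. The local ring $\ko_{U,x'}$ dominates the valuation ring
$\ko_{X,x}$ and has the same field of fractions, hence equals it. Thus
$\IC[U]\subset\bigcap_x\ko_{X,x}=\IC[X]$.
\end{proof}

\section{The common discriminant}

Let $\gothS_3$ act on $\gothh=\{x\in\IC^3\mid x_1+x_2+x_3=0\}$. Its basic
invariants will also be called $a$ and $b$; they are defined by
$\prod(\tau-x_i)=\tau^3-3a\tau+2b$. A suitable multiple $\vartheta$ of
$\prod_{i<j}(x_i-x_j)$ then satisfies
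\begin{equation}\label{eq:vand}
\vartheta^2=a^3-b^2.
\end{equation}
We identify both $V/T$ and $\gothh/\gothS_3$ with $B=\Spec\IC[a,b]$, and we put
$\Delta=a^3-b^2$. Consider the rings
$$A=\IC[T^*V]^T,\qquad H=\IC[T^*\gothh]^{\gothS_3},\qquad
P=\IC[T^*B]=\IC[a,b,p,q],$$
where the fibre coordinates $p,q$ are scaled so that the tautological $1$-form is
$\lambda=p\,da-\frac23q\,db$. Over $\{\Delta\neq0\}$ the maps $V\to B$ and
$\gothh\to B$ are \'etale Galois coverings. This gives identifications
$$A[1/\Delta]=P[1/\Delta]=H[1/\Delta]$$
that respect $\lambda$, the symplectic form $d\lambda$, and the degree in the
fibre variables.

The three rings differ only in their behaviour along the cusp. To describe it,
define $\xi$ and $\eta$ by
\begin{equation}\label{eq:xi}
p=a^2\xi+\eta,\qquad q=b\xi,\qquad\text{so that}\qquad
\lambda=\tfrac13\xi\,d\Delta+\eta\,da.
\end{equation}
Expand $f\in P[1/\Delta]$ as $\sum f_{ij}\xi^i\eta^j$ with
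$f_{ij}\in\IC[a,b,1/\Delta]$, and put $o_i=\min_j\ord_\Delta f_{ij}$.

\begin{lemma}\label{lem:order}---
Let $f\in P[1/\Delta]$ and $e\in\IZ$.
\begin{enumerate}
\item $f\in P$ if and only if $o_i\geq0$ for all $i$.
\item $\vartheta^ef$ is regular on $T^*\gothh$ if and only if $2o_i+e\geq i$ for all $i$.
\item $\delta^ef$ is regular on $T^*V$ if and only if $3o_i+e\geq2i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (3), a pole can only occur along $\{\delta=0\}$. At a point of
$C\setminus\{0\}$ the homogeneous function $a$ does not vanish, so its derivative
along the mirror is nonzero, and $(\delta,a)$ are local coordinates on $V$. By
\eqref{eq:klein} and \eqref{eq:xi}, the dual fibre coordinates are
$\zeta=\delta^2\xi$ and $\eta$. The claim is now visible from
\begin{equation}\label{eq:expand}
\delta^ef=\sum\delta^{e-2i}f_{ij}\,\zeta^i\eta^j.
\end{equation}
For (1) and (2) argue in the same way with the coordinates $(\Delta,a)$ and
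$(\vartheta,a)$, whose dual fibre coordinates are $(\frac13\xi,\eta)$ and, by
\eqref{eq:vand}, $(\frac23\vartheta\xi,\eta)$.
\end{proof}

Let $F_e\subset P[1/\Delta]$ be the $A$-module of invariant rational functions
$f$ on $T^*V$ for which $\delta^ef$ is regular. Thus $F_0=A$, and the ideal of
$W$ is $F_{-1}=\Delta F_2$. By the lemma, membership in $A$, $F_1$, $H$ and $F_2$
amounts to the following lower bounds for $o_i$:
\begin{equation}\label{eq:table}
\begin{array}{c|cccc|c}
&i=0&i=1&i=2&i=3&\text{any }i\\ \hline
A&0&1&2&2&\lceil 2i/3\rceil\\
F_1&0&1&1&2&\lceil(2i-1)/3\rceil\\
H&0&1&1&2&\lceil i/2\rceil\\
F_2&0&0&1&2&\lceil(2i-2)/3\rceil
\end{array}
\end{equation}
We also recall that the invariants of $\gothS_n$ in several vectors of $\IC^n$ are
generated by the polarisations of the elementary symmetric functions
\cite[Ch.~II, \S3]{Weyl}. As $\gothh^*\cong\gothh$, the ring $H$ is generated by
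the polarisations of $a$ and $b$.

\begin{lemma}\label{lem:key}--- $A[F_2]=P$ and $A[F_1]=H$.
\end{lemma}

\begin{proof}
The table shows that $A\subset F_2\subset P$ and that $a,b,p,q\in F_2$. It also
shows that $A\subset F_1\subset H$, since $(2i-1)/3\geq i/2$ for $i\geq2$. The
generators of $H$ have degree $\leq3$ in the fibre variables, and for $i\leq3$ the
rows of $F_1$ and $H$ agree. So these generators lie in $F_1$.
\end{proof}

Blow-ups will be taken along fractional ideals. If $F$ is a fractional ideal of
an affine domain $R$, its blow-up does not change when $F$ is multiplied by a
nonzero rational function or replaced by a power. Each nonzero $f\in F$ defines an
affine open chart $\Spec R[F/f]$, which meets the chart of $f'$ in the locus
$\{f'/f\neq0\}$.

The next lemma is well known; the resolution in question comes from the Hilbert
scheme of three points in the plane, cf.\ \cite[Prop.~2.6]{Haiman}. We include a
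direct proof. The same use of the $\SL_2$-symmetry is made for dihedral groups in
\cite{BBFJLS}.

\begin{lemma}\label{lem:S3}---
The blow-up of $T^*\gothh/\gothS_3$ along its reduced singular locus is a
symplectic resolution.
\end{lemma}

\begin{proof}
Identify $T^*\gothh$ with $\Hom(\IC^2,\gothh)$. The group $\SL_2$ acts on this
space symplectically and commutes with $\gothS_3$. For $g\in\Hom(\IC^2,\gothh)$ let
$\gamma=\det g$, and let $\vartheta_0=\vartheta,\vartheta_1,\vartheta_2,\vartheta_3$
be the coefficients of the binary cubic $\vartheta\circ g$. The singular locus is
the image of the three planes fixed by the transpositions. Projectively, they form
the divisor $\{\vartheta=0\}\times\IP^1$ on the quadric
$\{\gamma=0\}=\IP(\gothh)\times\IP^1$. So their ideal is generated by $\gamma$ and
the $\vartheta_i$. These five polynomials are alternating, and every alternating
polynomial vanishes on the planes. Averaging over $\gothS_3$ shows that they
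generate the $H$-module $\gotha$ of alternating polynomials, and that the reduced
singular locus has the ideal $\gotha^2$. We may therefore blow up
$\gotha/\vartheta$.

By Lemma~\ref{lem:order}, $\gotha/\vartheta$ lies in $P$ and contains $H$, $p$ and
$q$. So the chart $\Spec H[\gotha/\vartheta]$ is $T^*B$. This chart and its
$\SL_2$-translates are smooth and symplectic. They cover everything except the
points of the chart $\Spec H[\gotha/\gamma]$ at which all $\vartheta_i/\gamma$
vanish.

In suitable coordinates on $\gothh$ the forms $\vartheta,a,b$ are multiples of
$u^3-v^3$, $uv$, $u^3+v^3$. Thus, up to nonzero constants, $a$ is the Hessian of
$\vartheta$, and $b$ is the Jacobian of $\vartheta$ and $a$. Hence $a\circ g$ is
the Hessian of $(\vartheta\circ g)/\gamma$, and $b\circ g$ is the Jacobian of
$(\vartheta\circ g)/\gamma$ and $a\circ g$. As the coefficients of $a\circ g$ and
$b\circ g$ generate $H$, we get
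$H[\gotha/\gamma]=\IC[\vartheta_0/\gamma,\dots,\vartheta_3/\gamma]$. This chart is
$\IC^4$. The form is symplectic off its origin, hence everywhere.
\end{proof}

\section{The four charts}

We now prove Theorem~\ref{thm:main}. The variety $Z'$ is the blow-up of $F=F_2$,
and we write $U_f=\Spec A[F/f]$ for its charts.

To find elements of $F$, take the Euler function, the cubic form whose
discriminant is a multiple of $\Delta$, and a third of its $p$-derivative.
Substituting \eqref{eq:xi} gives
\begin{alignat*}{2}
h&=ap-bq&&=\Delta\xi+a\eta,\\
n&=p^3-3apq^2+2bq^3&&=(a^3-2b^2)\Delta\xi^3+3a\Delta\xi^2\eta+3a^2\xi\eta^2+\eta^3,\\
r&=p^2-aq^2&&=a\Delta\xi^2+2a^2\xi\eta+\eta^2.
\end{alignat*}
Note that $n=pr-2hq^2$. By \eqref{eq:table} we have $h,\Delta n\in A$ and
$1,p,q,r\in F$. Define $k$ and $m$ by
\begin{equation}\label{eq:km}
q^2k=r^3-n^2,\qquad qm=3hr^2-pk.
\end{equation}
Expanding in powers of $q$ shows that $k,m\in P$, with
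\begin{equation}\label{eq:lead}
k\equiv3ap^4-4bp^3q\pmod{q^2},\qquad m\equiv bp^4\pmod q.
\end{equation}
The function $\delta^2q=b\zeta$ does not vanish identically on any component of
$\{\delta=0\}$. Multiplying the equations \eqref{eq:km} by $\delta^6$ and
$\delta^4$ respectively, we see first that $\delta^2k$ and then that $\delta^2m$
has no pole along this divisor. Hence $k,m\in F$.

\subsection*{The chart $U_1$}
By Lemma~\ref{lem:key}, $U_1=T^*B\cong\IC^4$, with its canonical symplectic form.

\subsection*{The chart $U_k$}
As functions on $V\oplus V^*$, the elements $a,b,p,q$ have the bidegrees $(4,0)$,
$(6,0)$, $(-3,1)$, $(-5,1)$. So $k$ has bidegree $(-8,4)$, and
$\delta^*=\delta^2k$ is a nonzero quartic form on $V^*$. A reflection multiplies
$\delta$, and hence $\delta^*$, by a primitive cube root of unity. Therefore
$\delta^*$ vanishes on the four mirrors in $V^*$, and is an equation of their
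union. Now $F/k$ consists of the invariant rational functions $f$ for which
$\delta^*f$ is regular. In other words, it is the module $F_1$ formed with $V^*$
in place of $V$. Lemma~\ref{lem:key}, applied to $V^*$, gives
$$U_k\cong T^*\gothh/\gothS_3,$$
and the symplectic forms agree up to sign.

\subsection*{The chart $U_q$}
The functions
$$s=\frac pq,\qquad t=\frac rq,\qquad x=\frac1q,\qquad
y=\frac n{q^2}=st-2h,\qquad z=\frac{n^2}{q^3}=t^3-\frac kq$$
are regular on $U_q$. We claim that they define an isomorphism
\begin{equation}\label{eq:A1}
U_q\longrightarrow\IC^2_{s,t}\times\{xz=y^2\}.
\end{equation}
The target is normal. Over $\{x\neq0\}$ the map corresponds to the inclusion
$\IC[p,q^{\pm1},r,n]\subset P[1/q]$. This is an equality, because the definitions
of $r$ and $n$ can be solved for $a$ and $b$. The remaining divisor $\{x=y=0\}$ is
irreducible, with coordinates $s,t,z$. The open set $\{\delta^2q\neq0\}$ of $T^*V$
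maps to $U_q$, and on its divisor $\{\delta=0\}$ the substitution
$\xi=\zeta/\delta^2$ gives
$$x=0,\qquad s=a^2/b,\qquad t=2a^2\eta/b,\qquad z=b\zeta^3.$$
On this divisor $a,\eta,\zeta$ are local coordinates and $s^2=a$, so $s,t,z$ are
algebraically independent there. The claim follows from Lemma~\ref{lem:iso}.

\subsection*{The chart $U_r$}
We show that $U_r$ is smooth at the points outside $U_q$. Write $\bar f=f/r$ and
$w=1-\bar k\bar q^2$. The open set $\{w\neq0\}\subset U_r$ contains
$U_r\setminus U_q=\{\bar q=0\}$. Consider the morphism
$$(\bar p,\bar q,\bar k,\bar m):\ U_r\cap\{w\neq0\}\longrightarrow\IC^4\cap\{w\neq0\}.$$
It is an isomorphism over $\{\bar q\neq0\}$. Indeed, the preimage of this set is
$U_q\cap\{tz\neq0\}$, whose ring is $\IC[s,t^{\pm1},y,z^{\pm1}]$ by \eqref{eq:A1},
and \eqref{eq:km} gives
$$s=\bar p/\bar q,\qquad t=1/\bar q,\qquad z=w/\bar q^3,\qquad
y=st-\tfrac23(\bar q\bar m+\bar p\bar k).$$
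The points of $U_1$ with $q=0$ and $p\neq0$ lie in the source, and by
\eqref{eq:lead} they are sent to $(1/p,\,0,\,3ap^2,\,bp^2)$. These images are dense
in the divisor $\{\bar q=0\}$. By Lemma~\ref{lem:iso} the morphism is an
isomorphism.

\subsection*{The covering}
Next we show that $Y=U_1\cup U_q\cup U_r\cup U_k$ is all of $Z'$. Let $N$ be the
normalised blow-up of the fractional ideal $J=A+Aq+Ar+Ak$. It is covered by four
affine charts $N_f$, $f\in\{1,q,r,k\}$, where $\IC[N_f]$ is the normalisation of
$A[J/f]$. We have seen that $Y$ is normal. Hence there is a morphism
$\varphi:Y\to N$ over $Z$ with $\varphi^{-1}(N_f)=U_f$. The integral equations
$$p^2=r+aq^2,\qquad s^2=xt+a$$
show that $p$ is regular on $N_1$ and that $s$ is regular on $N_q$. So all the
generators of $\IC[U_1]$ and $\IC[U_q]$ found above are regular on $N_1$ and $N_q$
respectively, and $\varphi$ is an isomorphism over $N_1\cup N_q$. We claim that
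\begin{equation}\label{eq:small}
\dim\bigl(N\setminus(N_1\cup N_q)\bigr)\leq2.
\end{equation}

Let $\Gamma\subset T^*V\times\IP^3$ be the closure of the graph of the rational map
$(\delta^2:\delta^2q:\delta^2r:\delta^2k)$. Both $\Gamma$ and $N$ map finitely
onto the blow-up of $J$ in $Z\times\IP^3$. It therefore suffices to bound the
dimension of the part $\Gamma_0\subset\Gamma$ lying over the line
$L=\{(0:0:*:*)\}$. Clearly $\Gamma_0$ has no points with $\delta\neq0$. Near a
point of $(C\setminus\{0\})\times V^*$, the expansion \eqref{eq:expand} shows that
$\delta^2f\in(\delta^2,\zeta)=(\delta^2,\delta^2q)$ for all $f\in F$, since all its
coefficients are regular and $o_0\geq0$. There the last two homogeneous coordinates
on $\Gamma$ are combinations of the first two, and again $\Gamma_0$ has no points.
So $\Gamma_0$ lies over the plane $\{0\}\times V^*$. Where $\delta^2k=\delta^*$ does
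not vanish, the rational map is regular, and we get at most a surface. The rest of
$\Gamma_0$ lies in the product of $L$ with the four mirrors in $V^*$. This proves
\eqref{eq:small}.

By Lemma~\ref{lem:iso}, $\varphi$ is an isomorphism over $N_r$ and $N_k$ as well.
Thus $Y\cong N$ is proper over $Z$. Being open and dense in $Z'$, it equals $Z'$.

\subsection*{The second blow-up}
The singular locus of $Z'$ is contained in $U_k\cup U_q$. Over $U_k$ the morphism
$\beta$ is a symplectic resolution by Lemma~\ref{lem:S3}. Over $U_q$ it is the
product of $\IC^2$ with the blow-up of the vertex of the cone $xz=y^2$, which is
smooth. Hence $Z''$ is smooth, and the pulled-back form is symplectic over
$U_1\cup U_k$.

It remains to see that the rest of $Z''$ has dimension $\leq2$. Over the complement
of $U_1\cup U_k\cup U_q$ the morphism $\beta$ is an isomorphism, and
\eqref{eq:small} applies. The set $U_q\setminus(U_1\cup U_k)$ is the surface
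$\{x=y=0,\ z=t^3\}$. It meets the singular locus $\{x=y=z=0\}$ in a line, over which
the fibres of $\beta$ are curves, so its preimage has dimension $2$. The form
therefore extends to a symplectic form on $Z''$. As $\alpha\beta$ is projective and
birational, Theorem~\ref{thm:main} is proved. \qed

\end{document}
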